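\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1*}{Theorem 1$^*$}
\newtheorem{claim}{Claim}

\begin{document}

\title[The Ilmanen--White Density Bound]{A Short Proof of the Ilmanen--White \\ Density Bound for Area-Minimizing Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ilmanen and White showed that $\sqrt2$ is a sharp lower bound for the density of
topologically nontrivial area-minimizing hypercones with isolated singularities.
We give a simpler proof, based on one smooth mean curvature flow without boundary.
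If the density is at most $\sqrt2$, the flow exists forever, and a covering argument
shows that each side of the cone is homeomorphic to Euclidean space.
Neither weak flows nor the structure theory of mean convex flow is needed.
\end{abstract}

\maketitle

This paper gives a short proof of a theorem about singularities of area-minimizing
hypersurfaces. The density of an $m$-dimensional minimal cone $C$ with vertex $0$ is
\[
  \Theta(C)=\frac{\area(C\cap \BB(0,1))}{\omega_m},
\]
where $\omega_m$ is the volume of the unit $m$-ball. Planes have density $1$, and one
would like to know how close to $1$ a singular cone can come. Solomon conjectured that
for area-minimizing hypercones the infimum is $\sqrt2$. Ilmanen and White~\cite{IW}
established this under a topological hypothesis:

\begin{theorem}\label{Main}
Let $C$ be an area-minimizing hypercone in $\RR^n$ whose only singular point is the origin.
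If some component of $\RR^n\setminus C$ is not contractible, then $\Theta(C)>\sqrt2$.
\end{theorem}

No larger constant works in all dimensions (see section~\ref{Examples}).

The proof in~\cite{IW} drags one leaf of the Hardt--Simon foliation across the vertex
by a mean curvature flow with moving boundary. It uses the existence and long-time behavior
of that flow, compactness and local regularity for Brakke flows, and White's structure
theory for singularities of mean convex flows~\cite{W00,W03}. Bernstein and
Wang~\cite{BW25} later obtained bounds of the same kind for minimal cones of dimension at
most six, a range that contains no singular area-minimizing hypercones. A recent
preprint~\cite{OAI} proves the Solomon--Yau least-volume conjecture. That result implies
Theorem~\ref{Main} and much more, but its proof is long: it combines min-max theory, an
index characterization of the Clifford hypersurfaces, and an induction on dimension.

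We keep the basic idea of Ilmanen and White, which is to run a mean convex flow near a
Hardt--Simon leaf $L$ and to compare $\Theta(C)$ with the Gaussian areas of cylinders.
Three changes make the argument short.
\begin{enumerate}[\upshape(1)]
\item The explicit perturbation $x\mapsto x-\eps|x|\nu$ turns $L$ into a complete mean convex
hypersurface of nearly the same entropy. Thus there is no boundary, and a single flow suffices.
\item If that flow never becomes singular, it defines a covering map $L\times\RR\to\RR^n$.
This is the entire topological argument.
\item Singularities are excluded by applying Allard's theorems to a sequence of smooth
time slices. No flow other than a smooth one ever appears.
\end{enumerate}

Several ingredients come from elsewhere. Bernstein and Wang~\cite{BW17} drew topological
conclusions from low-entropy flows of one-sided perturbations of asymptotically conical
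shrinkers. Colding, Ilmanen, Minicozzi and White~\cite{CIMW} observed that low entropy and
an inequality $|A|\le\alpha H$ force tangent flows to be smooth. Step~(3) is a version of
their observation in which Hutchinson's device~\cite{Hut} of testing with functions of
the tangent plane replaces Brakke's regularity theorem and dimension reduction.
The blow-up in claim~\ref{forever} is modeled on~\cite{W05}, and the choice of time slices
on~\cite{Ilm}. The classification of mean convex shrinkers is due to
Huisken~\cite{H90,H93} and to Colding and Minicozzi~\cite{CM}; we include its short proof.

The classical results that we quote are stated in appendix~\ref{appendix}.
The paper~\cite{IW} also contains finer bounds in terms of individual homotopy groups,
which we do not reprove.

\section{The proof of Theorem~\ref{Main}}\label{ProofSection}

Put $m=n-1$. Since $C$ is singular, $m\ge7$. We give $C$ multiplicity one, which can only lower
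its density. Apart from $C$, hypersurfaces are smooth, properly immersed and without boundary,
and they carry a unit normal $\nu$. We write $A=\nabla\nu$ and $H=\operatorname{tr}A$, and we
count area with multiplicity. With $\rho=(4\pi)^{-m/2}e^{-|x|^2/4}$, let
\[
  \FF(M)=\int_M\rho,\qquad
  \DD(M)=\int_M\Big(H-\frac{x\cdot\nu}2\Big)^2\rho,\qquad
  \lambda(M)=\sup_{r>0,\ y\in\RR^n}\FF\big(r(M-y)\big).
\]
The last quantity is the entropy of~\cite{CM}. A \emph{shrinker} is a hypersurface on which
$H=x\cdot\nu/2$. Hyperplanes through the origin are shrinkers with $\FF=1$. For $1\le k\le m$,
the cylinder $\Ss^k(\sqrt{2k})\times\RR^{m-k}$ is a shrinker with
\[
  \FF=d_k:=\frac{2\sqrt\pi}{\Gamma(\frac{k+1}2)}\Big(\frac k{2e}\Big)^{k/2}.
\]
By~\cite[Appendix A]{Stone},
\begin{equation}\label{dk}
  2>d_1>d_2>\cdots\qquad\text{and}\qquad d_k\to\sqrt2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Main}]
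By~\eqref{dk}, it is enough to assume that $\Theta(C)<d_m$ and to deduce that each
component $U$ of $\RR^n\setminus C$ is homeomorphic to $\RR^n$.

Let $L\subset U$ be the Hardt--Simon leaf (theorem~\ref{HardtSimon}), oriented so that
$x\cdot\nu>0$. The map $(p,t)\mapsto e^{-t}p$ is a homeomorphism from $L\times\RR$ to $U$.
We will construct a homeomorphism from $L\times\RR$ to $\RR^n$.

Because $L$ misses the origin and is smoothly asymptotic to $C$, it has bounded geometry at the
scale $|x|$. That is, $|\nabla^jA|\le c_j|x|^{-1-j}$ for each $j$, and for some small $c>0$ the
segments $\{p+s\nu(p):|s|<c|p|\}$ form an embedded tubular neighborhood of $L$.
Cutting off along these segments, we extend $|x|\nu$ to a smooth vector field $X$ on $\RR^n$
with bounded derivative. For small $\eps>0$, the map
\[
  \Phi(x)=x-\eps X(x)
\]
is a diffeomorphism of $\RR^n$, and both $\Phi$ and $\Phi^{-1}$ have Lipschitz constant
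$1+O(\eps)$. Let $M_0=\Phi(L)$, with the orientation inherited from $L$.

\begin{claim}\label{initial}
We have $\lambda(M_0)\le(1+O(\eps))\,\Theta(C)$. If $\eps$ is small, there is an $\alpha<\infty$
such that $H\ge\eps/|x|$ and $|A|\le\alpha H$ on $M_0$.
\end{claim}

The minimal hypersurface $L$ has density $\Theta(C)$ at infinity, so by monotonicity its area in
any ball of radius $r$ is at most $\Theta(C)\,\omega_mr^m$. The Lipschitz bounds give the same
inequality for $M_0$, up to a factor $1+O(\eps)$. A Gaussian is a superposition of
characteristic functions of balls, so the entropy bound follows.

On $L$ we have
\[
  \Delta|x|=\frac{m-|\nabla|x||^2}{|x|}\ge\frac{m-1}{|x|}.
\]
By the formula for the variation of mean curvature, the mean curvature of $M_0$ at $\Phi(p)$ is
\[
  \eps\big(\Delta|x|+|A|^2|x|\big)(p)+O\Big(\frac{\eps^2}{|p|}\Big)
  \ge\frac{(m-1)\eps-O(\eps^2)}{|p|}.
\]
The error term is uniform in $p$ because $L$ has bounded geometry at the scale $|p|$.
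For the same reason, $|\nabla^jA|=O(|x|^{-1-j})$ on $M_0$. Since $|\Phi(p)|=(1+O(\eps))|p|$,
claim~\ref{initial} follows.

\medskip

Fix $\eps$ so small that these inequalities hold and $\Lambda:=\lambda(M_0)<d_m$. Let
\[
  f:L\times[0,T)\to\RR^n,\qquad \partial_tf=-H\nu,\qquad f(\cdot,0)=\Phi|_L
\]
be the maximal mean curvature flow given by theorem~\ref{Flow}, and call its time slices $M_t$.
Huisken's formula~\eqref{huisken} gives $\lambda(M_t)\le\Lambda$.

\begin{claim}\label{estimates}
On every $M_t$,
\[
  H\ge\frac{\eps}{\sqrt{|x|^2+2mt}}\qquad\text{and}\qquad |A|\le\alpha H.
\]
\end{claim}

The function $\psi=|x|^2+2mt$ is positive and satisfies $(\partial_t-\Delta)\psi=0$,
so $(\partial_t-\Delta)\psi^{-1/2}\le0$. In view of~\eqref{evolution}, the function
$w=\eps\psi^{-1/2}-H$ satisfies
\begin{equation}\label{sub}
  (\partial_t-\Delta)w\le|A|^2w,\qquad w(\cdot,0)\le0.
\end{equation}
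On an interval $[0,t_1]\subset[0,T)$, the function $w$ is bounded and $|A|^2$ is at most some
constant $K$. For $\delta>0$, the function $e^{-Kt}w-\delta\psi$ is negative initially and outside
a compact set, and it is a subsolution of the heat equation wherever it is positive.
Hence it is never positive, and letting $\delta\to0$ gives $w\le0$.
In particular $H>0$, so $|A|$ is smooth. Now $w=|A|-\alpha H$ also satisfies~\eqref{sub},
and the same argument proves the second inequality.

\begin{claim}\label{forever}
$T=\infty$.
\end{claim}

Otherwise we can choose $(p_i,t_i)$ with $t_i\to T$, with $Q_i:=|A|(p_i,t_i)\to\infty$, and with
$|A|\le2Q_i$ on $L\times[0,t_i]$. Translate $(f(p_i,t_i),t_i)$ to the spacetime origin and dilate
parabolically by $Q_i$. By theorem~\ref{Flow}, a subsequence converges smoothly to a connected
flow $N_t$, $t\le0$, such that
\[
  |A|\le2,\qquad |A|\le\alpha H,\qquad \lambda(N_t)\le\Lambda,
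\]
and such that $N_0$ passes through the origin with $|A|=1$ there.

For $s\in\RR$, put $\Sigma_s=e^{-s/2}N_{-e^s}$. Huisken's formula reads
\[
  \frac d{ds}\FF(\Sigma_s)=\DD(\Sigma_s)\ge0.
\]
Since $0\in N_0$, the limit of $\FF(\Sigma_s)$ as $s\to-\infty$ is at least $1$.
Moreover, $\DD(\Sigma_s)$ does not vanish for all $s$. If it did, we would have $x\cdot\nu=-2tH$
on $N_t$, and hence $x\cdot\nu\equiv0$ on $N_0$; differentiating twice at the origin would give
$A=0$ there. Therefore
\[
  1<\theta:=\lim_{s\to\infty}\FF(\Sigma_s)\le\Lambda<2.
\]

Since $\int\DD(\Sigma_s)\,ds<\infty$, there are $s_i\to\infty$ with $\DD(\Sigma_{s_i})\to0$.
By theorem~\ref{Limits}, proved in the next section, a subsequence of the $\Sigma_{s_i}$
converges to a union $\Sigma$ of shrinking cylinders and hyperplanes through the origin,
with $\FF(\Sigma)=\theta$. As $\theta$ is not an integer, a cylinder must occur.
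Thus $\Lambda\ge\theta\ge d_m$, contrary to the choice of $\eps$. This proves claim~\ref{forever}.

\begin{claim}\label{covering}
The following map $G:L\times\RR\to\RR^n$ is a homeomorphism:
\[
  G(p,t)=\begin{cases}\Phi(e^{-t}p)&\text{if $t\le0$,}\\ f(p,t)&\text{if $t\ge0$.}\end{cases}
\]
\end{claim}

The map $G$ is a local diffeomorphism where $t<0$, and also where $t>0$ because $H>0$.
At $t=0$, both one-sided derivatives $\partial_tG$ have negative inner product with the normal
to $M_0$. Thus $G$ is a local homeomorphism everywhere. Use it to pull back the smooth structure
and the metric of $\RR^n$. Then $L\times\RR$ is a connected Riemannian manifold and $G$ is a
local isometry.

We check that this manifold is complete. Let $\gamma$ be a path of finite length, parametrized by
arclength $\sigma$. Then $G\circ\gamma$ lies in some ball $\BB(0,R)$. Where $t>0$, the metric is
$H^2dt^2+g_t$, with $g_t$ the metric of $M_t$. Hence, by claim~\ref{estimates},
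\[
  \Big|\frac{dt}{d\sigma}\Big|\le\frac1H\le\frac{\sqrt{R^2+2mt}}{\eps}.
\]
It follows that $t$ is bounded above along $\gamma$, say by $t_1$. The restriction of $G$ to
$L\times(-\infty,t_1]$ is proper, because $L$ is closed and misses the origin and because the flow
has bounded speed on $[0,t_1]$. So $\gamma$ stays in a compact set, which proves completeness.

A local isometry from a complete manifold to a connected manifold is a covering map.
Since $\RR^n$ is simply connected, claim~\ref{covering} follows, and with it the theorem.
\end{proof}

A small addition to the argument recovers the constant $d_{n-2}$ of~\cite[Theorem~1$^*$]{IW}.

\begin{theorem1*}
Let $C$ be an area-minimizing hypercone in $\RR^n$ whose only singular point is the origin.
If $\Theta(C)<d_{n-2}$, then both components of $\RR^n\setminus C$ are homeomorphic to $\RR^n$.
\end{theorem1*}

\begin{proof}
Now we can arrange that $\Lambda<d_{m-1}$, and only the end of the proof of claim~\ref{forever}
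changes: the limit $\Sigma$ must be the sphere $\Ss^m(\sqrt{2m})$. Let $\Sigma_i'$ be the slice
reached by the rescaled flow half a unit of time after $\Sigma_{s_i}$, and fix a large $R$.
By~\eqref{huisken}, each $y\in\Sigma_i'$ satisfies $\FF(\sqrt2(\Sigma_{s_i}-y))\ge1$. For large $i$
this fails when $|y|=R$, so $\Sigma_i'$ misses $\partial\BB(0,R)$. On the other hand,
$\FF(\sqrt2\,\Sigma_i')\ge1$ and $\lambda(\Sigma_i')<2$, so $\Sigma_i'$ meets $\BB(0,R)$.
Being connected, $\Sigma_i'$ is compact. But a smooth pointed limit of connected noncompact
manifolds cannot be compact.
\end{proof}

\section{Limits of Approximate Shrinkers}

\begin{theorem}\label{Limits}
Let $\Sigma_i$ be hypersurfaces in $\RR^n$ such that, for fixed $\Lambda$ and $\alpha$,
\[
  \lambda(\Sigma_i)\le\Lambda<2,\qquad |A|\le\alpha H,\qquad \DD(\Sigma_i)\to0.
\]
Then a subsequence converges as varifolds to a smooth, properly embedded shrinker $\Sigma$ of
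multiplicity one (possibly empty), and $\FF(\Sigma_i)\to\FF(\Sigma)$. Each component of $\Sigma$
is a hyperplane through the origin or a rotation of some $\Ss^k(\sqrt{2k})\times\RR^{m-k}$
with $1\le k\le m$.
\end{theorem}

\begin{proof}
The entropy bound gives a uniform bound on area ratios. Since $\DD(\Sigma_i)\to0$,
\begin{equation}\label{L1}
  \int_{\Sigma_i\cap\BB(0,R)}\Big|H-\frac{x\cdot\nu}2\Big|\to0\qquad\text{for every $R$.}
\end{equation}
By theorem~\ref{Allard}, a subsequence converges to an integral varifold $V$, whose generalized
mean curvature vector is $-x^\perp/2$ by~\eqref{L1}. The area bounds give $\FF(\Sigma_i)\to\FF(V)$,
and $\lambda(V)\le\Lambda$.

\begin{claim}\label{smooth}
$V$ is a smooth, properly embedded shrinker $\Sigma$ with multiplicity one.
\end{claim}

Let $\chi$ be a $C^1$ function on the space of hyperplanes through the origin, and let $Y$ be a
compactly supported $C^1$ vector field. Writing $P$ for the tangent plane of $\Sigma_i$, we have
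\[
  \int_{\Sigma_i}\chi(P)\Div_PY=\int_{\Sigma_i}\Big(\chi(P)\,H\,Y\cdot\nu-\nabla(\chi(P))\cdot Y\Big)
\]
by the divergence theorem. Since $|\nabla(\chi(P))|$ is at most a constant times $|A|\le\alpha H$,
we can use~\eqref{L1} to pass to the limit:
\begin{equation}\label{weighted}
  \Big|\int\chi(P)\Div_PY\,dV(x,P)\Big|\le c(\chi,\alpha)\int|x|\,|Y|\,dV(x,P).
\end{equation}

Let $V'$ be a tangent cone to $V$ at a point of its support. It is a nonzero stationary integral
cone of density $\FF(V')\le\Lambda<2$. When we magnify by $1/r$, the right side
of~\eqref{weighted} acquires a factor $r$. Hence
\[
  \int\chi(P)\Div_PY\,dV'=0
\]
for all $Y$ and all $\chi\in C^1$, and therefore for all bounded Borel functions $\chi$.
In other words, for each Borel set $E$ of hyperplanes, the part of $V'$ where $P\in E$ is
itself a stationary integral varifold. If that part is nonzero, its density at infinity is at
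least $1$ by monotonicity. So $E$ and its complement cannot both carry mass, and it follows that
$P$ equals one fixed hyperplane $P_0$ almost everywhere.

Since $V'$ is a cone, $x\in P$ almost everywhere, so $V'$ is supported in $P_0$. By the constancy
theorem, $V'$ is $P_0$ with a constant integer multiplicity, which must be $1$.
Thus $V$ has density $1$ at every point of its support, and claim~\ref{smooth} follows from
Allard's regularity theorem and elliptic regularity.

\begin{claim}\label{meanconvex}
Each component of $\Sigma$ has a unit normal for which $H\ge0$.
\end{claim}

Push the area measure of $\Sigma_i$ forward to $\RR^n\times\Ss^m$ by $(x,\nu)$, and let $W$ be a
subsequential limit. Since $H\ge0$ on $\Sigma_i$, \eqref{L1} shows that $x\cdot\nu\ge0$ almost
everywhere with respect to $W$. A component of $\Sigma$ is properly embedded, so it has a unit
normal field $\mathbf n$. Over this component, $W$ gives weight $q(x)$ to $\mathbf n$ and weight
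$1-q(x)$ to $-\mathbf n$. The $\Sigma_i$ converge as currents to a cycle that has multiplicity
$2q-1$ on the component, so $q$ is constant by the constancy theorem. Reversing $\mathbf n$ if
necessary, we have $q>0$. Then $H=x\cdot\mathbf n/2\ge0$, which proves claim~\ref{meanconvex}.

\medskip

It remains to identify the components, so we may assume that $\Sigma$ is connected.
From here on we follow~\cite{H93,CM}. Let $\LL=\rho^{-1}\Div(\rho\nabla\,\cdot\,)$.
On a shrinker, Simons' identity takes the form \cite[Lemma~10.8]{CM}
\begin{equation}\label{simons}
  \LL A=(\tfrac12-|A|^2)A,\qquad \LL H=(\tfrac12-|A|^2)H.
\end{equation}
By the strong maximum principle, $H\equiv0$ or $H>0$. In the first case $x\cdot\nu\equiv0$, so
$\Sigma$ is a smooth cone, that is, a hyperplane through the origin.

Suppose $H>0$, and let $\eta$ be a cutoff function. Integrating
$\LL\log H=\frac12-|A|^2-|\nabla\log H|^2$ against $\eta^2\rho$ gives
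\[
  \int\eta^2|A|^2\rho\le\int\big(|\nabla\eta|^2+\tfrac12\eta^2\big)\rho,
\]
so $\int|A|^2\rho<\infty$. By~\eqref{simons}, the tensor $B=A/H$ satisfies
$\Div(H^2\rho\nabla B)=0$. Integrating against $\eta^2B$ gives
\[
  \int\eta^2H^2|\nabla B|^2\rho\le4\int|\nabla\eta|^2|A|^2\rho.
\]
Letting $\eta\to1$ with $\sup|\nabla\eta|\to0$, we find that $B$ is parallel. Its kernel is a
parallel distribution on which $A$ vanishes, and is therefore a fixed subspace of $\RR^n$.
So after a rotation $\Sigma=\Sigma'\times\RR^{m-k}$, where $\Sigma'\subset\RR^{k+1}$ is a
shrinker with $A$ invertible and $k\ge1$.

If $k\ge2$, contract the Codazzi equation $B_{jl}\nabla_iH=B_{il}\nabla_jH$ on $\Sigma'$ with
$(B^{-1})^{jl}$ to get $(k-1)\nabla H=0$. Since $2\nabla H=A(x^\top)$, this forces $x^\top=0$,
and $\Sigma'$ is the sphere of radius $\sqrt{2k}$ about the origin. If $k=1$, the same formula for
$\nabla H$ shows that $H$ is a constant multiple of $e^{|x|^2/4}$. As $0<H\le|x|/2$, the curve
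$\Sigma'$ is bounded. It is therefore a simple closed shrinking curve, and so it is the circle of
radius $\sqrt2$ by Abresch and Langer~\cite{AL}.
\end{proof}

\section{Examples}\label{Examples}

As in~\cite{IW}, the Simons cones show that Theorem~\ref{Main} is sharp. For $k\ge3$, the cone
\[
  \{(x,y)\in\RR^{k+1}\times\RR^{k+1}:|x|=|y|\}
\]
is area-minimizing~\cite{BDG}, and each side of it has the homotopy type of $\Ss^k$. Its density is
\[
  \frac{2^{-k}\area(\Ss^k)^2}{\area(\Ss^{2k})}=\frac{d_k^2}{d_{2k}},
\]
which tends to $\sqrt2$ by~\eqref{dk}.

\section{Open Problems}

\begin{enumerate}
\item Ilmanen and White also prove that $\Theta(C)\ge d_k$ when a side of $C$ has nontrivial
$k^{\rm th}$ homotopy group, by following a weak flow through its singularities.
Can this be done using smooth flows only?
\item Is there a comparably short proof of Theorem~\ref{Main} that uses no flow at all?
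\end{enumerate}

\appendix

\section{Classical results}\label{appendix}

Here we state the results quoted above. As before, $m=n-1$.

\begin{theorem}[{Hardt and Simon \cite[Theorem 2.1]{HS}}]\label{HardtSimon}
Let $C\subset\RR^n$ be an area-minimizing hypercone with an isolated singularity at $0$, and let
$U$ be a component of $\RR^n\setminus C$. Then $U$ contains a smooth area-minimizing hypersurface
$L$, properly embedded in $\RR^n$, that meets each open ray from $0$ in $U$ exactly once and
transversely. As $r\to0$, the hypersurfaces $rL$ converge to $C$ with multiplicity one, smoothly
away from $0$.
\end{theorem}

The next theorem collects the basic facts about smooth mean curvature flow.
See~\cite{EH} for existence and interior estimates, and \cite{H90,Ecker} for the formulas.

\begin{theorem}\label{Flow}
Let $M_0$ be a hypersurface of finite entropy on which $A$ and each of its covariant derivatives
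are bounded.
\begin{enumerate}[\upshape(1)]
\item There is a smooth mean curvature flow $M_t$, $0\le t<T\le\infty$, of proper immersions
starting at $M_0$. Its curvature is bounded on compact time intervals, and is unbounded on
$[0,T)$ if $T<\infty$.
\item Along the flow,
\begin{equation}\label{evolution}
  (\partial_t-\Delta)H=|A|^2H,\qquad (\partial_t-\Delta)|A|\le|A|^3\quad\text{where $A\ne0$.}
\end{equation}
\item For $y\in\RR^n$ and $t<t_0$,
\begin{equation}\label{huisken}
  \frac d{dt}\FF\Big(\frac{M_t-y}{\sqrt{t_0-t}}\Big)
  =-\frac1{t_0-t}\,\DD\Big(\frac{M_t-y}{\sqrt{t_0-t}}\Big).
\end{equation}
\item Consider such flows on intervals $[-T_i,0]$ with $T_i\to\infty$, each with a base point that
is at the origin at time $0$. If curvature and entropy are uniformly bounded, then a subsequence
converges smoothly, in the pointed sense, to a connected, properly immersed flow on $(-\infty,0]$
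that obeys the same bounds.
\end{enumerate}
\end{theorem}

\begin{theorem}[Allard \cite{Allard}; see also \cite{Simon}]\label{Allard}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item A sequence of integral varifolds with locally uniformly bounded mass and first variation
has a subsequence converging to an integral varifold.
\item Let $V$ be an integral varifold with locally bounded generalized mean curvature.
At each point of $\spt V$ there is a tangent cone, which is a nonzero stationary integral cone with
the same density. If that density is $1$, then near the point $V$ is an embedded $C^{1,\beta}$
submanifold with multiplicity one.
\end{enumerate}
\end{theorem}

Finally, the constancy theorems~\cite{Simon} say that a stationary $m$-varifold supported in an
$m$-plane, or a normal $m$-current without boundary supported in a connected, oriented, properly
embedded $m$-manifold, is a constant multiple of that plane or manifold.

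\end{document}
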